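\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cutd}{\operatorname{CUT}_+}

\title{Listing and Recognizing the Facets of Steiner Cut Dominants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Steiner cut dominant $\cutd(G,T)$ is the dominant of the convex hull of the cuts of a graph $G$ that split a set $T$ of terminals. Conforti and Kaibel asked whether its facets can be computed in output-polynomial time for every fixed number of terminals. We prove that they can be listed in incremental polynomial time without any restriction on $T$. This includes the cut dominant, the case $T=V(G)$, for which no inequality description is known. The algorithm rests on a structural result: the support of every non-trivial facet is the union of at most $15$ Steiner trees, and its cycle rank is at most logarithmic in the number of its Steiner trees. On the other hand, we show that deciding whether a graph is the support of a facet of its cut dominant is NP-complete, even for planar graphs.
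\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner graph} $(G,T)$ consists of a connected graph $G$ and a set $T\subseteq V(G)$ of at least two \emph{terminals}. We call $S\subseteq V(G)$ a \emph{Steiner set} if both $S$ and its complement contain a terminal. The set $\delta(S)$ of edges leaving such a set is a \emph{Steiner cut}. With $\chi(F)$ denoting the incidence vector of an edge set $F$, the \emph{Steiner cut dominant} is
\[
\cutd(G,T)=\operatorname{conv}\{\chi(\delta(S)) : S\text{ a Steiner set}\}+\R^{E(G)}_{\ge0}.
\]
Its non-trivial facets, i.e., those not defined by nonnegativity constraints, correspond to paths if $|T|=2$. At the other extreme lies the \emph{cut dominant} $\cutd(G)=\cutd(G,V(G))$. Although minimum cuts are easy to compute, no description of $\cutd(G)$ in its original variables is known. Its non-trivial facets correspond to the vertices of the graphical subtour relaxation of the traveling salesman problem, studied by Cornu\'ejols, Fonlupt, and Naddef~\cite{CFN}.

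Previous classifications of these facets bound some parameter. Conforti, Rinaldi, and Wolsey~\cite{CRW} determined the facets of $\cutd(G)$ with integral coefficients and right-hand side at most two. Conforti, Fiorini, and Pashkovich~\cite{CFP} characterized the graphs for which there are no others. Conforti and Kaibel~\cite{CK} bounded the number of terminals instead. They reduced the problem to that of finding the \emph{facet inducing} Steiner graphs, i.e., the supports of non-trivial facets, together with their coefficients. They showed that, for fixed $|T|$, all of them arise from a finite list by subdividing and gluing, and they determined that list for $|T|\le5$. They then asked whether the facets can be computed in output-polynomial time for every fixed $|T|$.

General enumeration methods do not settle this question. Output-polynomial algorithms are known for the vertices of simple polytopes (Avis and Fukuda~\cite{AF}) and of network polyhedra (Provan~\cite{Provan}). For arbitrary polyhedra there is none unless $\mathrm P=\mathrm{NP}$ (Khachiyan, Boros, Borys, Elbassioni, and Gurvich~\cite{KBBEG}). The polyhedra that arise here are unbounded, degenerate, not integral, and given by exponentially many inequalities.

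In this paper we leave the number of terminals unbounded. Informally, our results are as follows.
\begin{description}
\item[Main Result I] The facets of $\cutd(G,T)$ can be listed in incremental polynomial time, with a polynomial that does not depend on $|T|$ (Theorem~\ref{thm:list}). In particular, a minimal description of the cut dominant of any graph can be computed in time polynomial in the size of that description. The reason is that the support of every non-trivial facet is covered by $15$ Steiner trees and contains exponentially many Steiner trees in terms of its cycle rank (Theorem~\ref{thm:cover}).
\item[Main Result II] It is NP-complete to decide whether a graph is facet inducing, even if it is planar and all its nodes are terminals (Theorem~\ref{thm:hard}). So unless $\mathrm{NP}=\mathrm{coNP}$, the classification begun in~\cite{CK} does not extend to a good characterization of all facet inducing graphs. In contrast, the facets of the cut \emph{polytope} of a planar graph are supported on single edges and chordless cycles (Barahona and Mahjoub~\cite{BM}).
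\end{description}
The first result answers the question from~\cite{CK} in a stronger form than was asked. It is an algorithmic description, and we do not obtain one in closed form.

Section~\ref{sec:basics} collects the basic facts, and Section~\ref{sec:paths} shows how to remove long paths and bridges. The covering theorem is proved in Section~\ref{sec:cover}. In Section~\ref{sec:neighbors} we find all facets adjacent to a given one in single exponential time. The two main results follow in Sections~\ref{sec:list} and~\ref{sec:hard}, and Section~\ref{sec:conclusion} contains open questions.

\section{Facet inducing Steiner graphs}\label{sec:basics}

Graphs have no loops, but they may have parallel edges. The \emph{cycle rank} of a connected graph is $\mu(G)=|E(G)|-|V(G)|+1$. By blocking duality (see~\cite[Sect.~5.8]{Schrijver}), the non-trivial facets of $\cutd(G,T)$ are defined by the inequalities $cx\ge2$, where $c$ ranges over the vertices of
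\[
B(G,T)=\{c\in\R^{E(G)}_{\ge0} : c(\delta(S))\ge2\text{ for all Steiner sets }S\}.
\]
We work with this polyhedron throughout and write $B(G)$ if $T=V(G)$. Given $c\in B(G,T)$, a Steiner set $S$ with $c(\delta(S))=2$ is \emph{tight}, and its cut is a \emph{root} of $c$. The \emph{support} of $c$ is the graph formed by the edges of positive weight. The Steiner graph $(G,T)$ is \emph{facet inducing} if $B(G,T)$ has a vertex whose components are all positive. Such a vertex is a vector of \emph{facet weights}.

A \emph{Steiner tree} of $(G,T)$ is a subtree of $G$ that contains $T$ and whose leaves are terminals. We denote the number of Steiner trees by $\sigma(G,T)$. We say that $(G,T)$ is \emph{trim} if, for each node $v$, every component of $G-v$ contains a terminal.

\begin{remark}\label{rem:basics}
The following facts are immediate or contained in \cite[Sect.~2]{CK}.
\begin{enumerate}
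\item If $H$ is a connected subgraph of $G$ containing $T$, then the vertices of $B(H,T)$, padded with zeros, are the vertices of $B(G,T)$ with support in $H$.
\item The support of a vertex of $B(G,T)$ is connected and contains $T$. Together with $T$ it forms a facet inducing Steiner graph.
\item Facet inducing Steiner graphs are trim, and so are unions of Steiner trees.
\item For every Steiner tree $Q$, the vector $2\chi(E(Q))$ is a vertex of $B(G,T)$.
\item If $c\in B(G,T)$ is positive and $S$ is tight, then every component of the induced subgraph $G[S]$ contains a terminal.
\end{enumerate}
\end{remark}

Two sets \emph{overlap} if they meet and neither contains the other. A family without overlapping members is \emph{laminar}. The next lemma is \cite[Thm.~1]{CK} for facet weights. We need it for other points as well, so we repeat the usual uncrossing argument (see Jain~\cite{Jain}).

\begin{lemma}\label{lem:laminar}
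Let $c\in B(G,T)$ be positive, and let $r\in T$. There is a laminar family $\mathcal L$ of tight sets not containing $r$ whose cuts span the same space as all roots of $c$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a maximal laminar family of tight sets not containing $r$. Suppose that some root $\delta(S)$ with $r\notin S$ lies outside the span of its cuts, and choose $S$ to overlap as few members of $\mathcal L$ as possible. By maximality, $S$ overlaps some $L\in\mathcal L$. If $S\cap L$ contains a terminal, put $S'=S\cap L$ and $S''=S\cup L$. Otherwise put $S'=S\setminus L$ and $S''=L\setminus S$. In both cases $S'$ and $S''$ are Steiner sets with
\[
\chi(\delta(S'))+\chi(\delta(S''))\le\chi(\delta(S))+\chi(\delta(L)).
\]
Hence they are tight, and equality holds because $c$ is positive. So one of their cuts lies outside the span. But each of them overlaps fewer members of $\mathcal L$ than $S$ does \cite[Lem.~3]{CK}, a contradiction.
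\end{proof}

\section{Paths and bridges}\label{sec:paths}

Let $(K,T_K)$ be a Steiner graph, and let $M\subseteq E(K)$ be a set of \emph{marked} edges, each of which joins two terminals. An \emph{expansion} $(G,T)$ of $(K,T_K,M)$ arises by replacing every edge $e$ by a path $P_e$ with new inner nodes. For $e\notin M$ the inner nodes, if any, are non-terminals. For $e\in M$ the path has at least three edges and its inner nodes are terminals.

A vector $c\in\R^{E(G)}$ is an \emph{expansion} of $a\in\R^{E(K)}$ if the following holds. For $e\notin M$, all edges of $P_e$ have weight $a_e$. For $e\in M$, one edge of $P_e$ has weight $a_e$ and all others have weight $\max\{a_e,2-a_e\}$.

We call $a\in B(K,T_K)$ \emph{$M$-basic} if it is uniquely determined by the inequalities of $B(K,T_K)$ that it satisfies with equality, together with the equations $x_e=1$ for those $e\in M$ that have $a_e=1$. For $M=\varnothing$ these points are the vertices, and the following lemma is the subdivision rule of~\cite{CK}.

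\begin{lemma}\label{lem:paths}
The expansions of points of $B(K,T_K)$ lie in $B(G,T)$. The vertices of $B(G,T)$ are exactly the expansions of the $M$-basic points.
\end{lemma}

\begin{proof}
The polyhedron $B(G,T)$ is described by two kinds of inequalities:
\begin{enumerate}
\item[(a)] $c_f+c_g\ge2$ for distinct edges $f,g$ of a path $P_e$ with $e\in M$;
\item[(b)] the inequalities of $B(K,T_K)$, with the variable of each edge $e$ replaced by that of an arbitrary edge of $P_e$.
\end{enumerate}
Indeed, all of these are constraints of $B(G,T)$. Conversely, let $\delta(S)$ be a Steiner cut of $G$ that contains at most one edge of $P_e$ for each $e\in M$. Then every new terminal is on the same side as an end of its path. So $S\cap V(K)$ is a Steiner set of $K$, and the constraint for $S$ follows from~(b).

This proves the first statement. It also shows that every $c\in B(G,T)$ dominates an expansion of the point $a\in B(K,T_K)$ given by $a_e=\min\{c_f:f\in P_e\}$. Hence every vertex is an expansion.

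Now let $c$ be an expansion of $a\in B(K,T_K)$. Let $D$ be the solution space of the homogeneous system formed by the inequalities (a) and (b) that $c$ satisfies with equality. Let $D'$ be the corresponding space for the system in the definition of $M$-basic. Given $d'\in D'$, assign $d'_e$ to the edges of minimum weight in $P_e$ and $-d'_e$ to its other edges. This yields an element of $D$, so $D=\{0\}$ implies $D'=\{0\}$.

Conversely, suppose $D'=\{0\}$ and let $d\in D$. If $e\in M$ and $a_e=1$, then all inequalities (a) on $P_e$ hold with equality. As $P_e$ has at least three edges, $d$ vanishes on it. Therefore, if we pick any edge of minimum weight from each path, the corresponding components of $d$ form an element of $D'$. So $d$ vanishes on all edges of minimum weight. Each remaining edge forms a pair of weight two in (a) with such an edge, and hence $d=0$.
\end{proof}

\begin{lemma}\label{lem:bridges}
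Let $e$ be a bridge of a trim Steiner graph $(G,T)$ with at least two edges. Let $(G',T')$ arise by contracting $e$ to a terminal. Then $(G',T')$ is trim and $B(G,T)=[2,\infty)\times B(G',T')$.
\end{lemma}

\begin{proof}
Each component obtained by deleting a node from $G'$ is the image of one obtained by deleting a node from $G$, so $(G',T')$ is trim. A vector $c\ge0$ lies in $B(G,T)$ if and only if the capacities $c$ admit a flow of value two between any two terminals. Both sides of $e$ contain terminals. So this condition implies $c_e\ge2$, and it does not change if the ends of $e$ are added to $T$. Given $c_e\ge2$, it is then unaffected by contracting $e$.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $(G,T)$ be a trim Steiner graph without bridges. In polynomial time one can represent $(G,T)$ as an expansion of a triple $(K,T_K,M)$ whose smallest expansion has at most $15\mu(G)$ edges.
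\end{proposition}

\begin{proof}
Split $G$ at its nodes of degree at least three into paths and cycles, which we call threads. If $G$ is a cycle, it forms one thread starting and ending at a terminal. Counting degrees shows that there are at most $3\mu(G)$ threads. Suppress all non-terminals of degree two. This creates no loop, since $(G,T)$ is trim. In each thread that still has five or more edges, replace all edges except the first and the last by one marked edge. In the smallest expansion, every thread has at most five edges.
\end{proof}

\section{Covering by Steiner trees}\label{sec:cover}

This section is devoted to the structural result behind the algorithm.

\begin{theorem}\label{thm:cover}
Every facet inducing Steiner graph $(G,T)$ is the union of at most $15$ of its Steiner trees and satisfies $\sigma(G,T)\ge2^{\mu(G)/15}$.
\end{theorem}

Suppressing a non-terminal of degree two preserves the cycle rank and induces a bijection between the Steiner trees. By Lemma~\ref{lem:paths} the graph remains facet inducing. For the rest of this section we therefore assume that $(G,T)$ is facet inducing and that all non-terminals have degree at least three. We begin with a local version of the bound $|E(G)|\le|V(G)|+|T|-3$ from~\cite{CK}.

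\begin{lemma}\label{lem:sparse}
Let $Z\subseteq V(G)$, and let $X$ be the union of the components of $G-Z$ that contain no terminal. Then at most $5|Z|$ edges have both ends in $X\cup Z$.
\end{lemma}

\begin{proof}
Let $F$ be the set of these edges, and let $Z'$ consist of the nodes in $Z$ that are incident with $F$. Choose $\mathcal L$ as in Lemma~\ref{lem:laminar} for some facet weights. The restrictions of its cuts to $F$ span $\R^F$, and they depend only on the traces $S\cap(X\cup Z')$ of the sets $S\in\mathcal L$.

The non-empty traces form a laminar family. Each of them meets $Z'$, because every node in $S\cap X$ is joined to a terminal by a path within $S$. So the family has at most $|Z'|$ minimal members. A laminar family of non-empty sets on $n$ elements with $k$ minimal members has at most $n+k$ members \cite[Lem.~1]{CK}. Hence $|F|\le|X|+2|Z'|$. Counting degrees gives $2|F|\ge3|X|+|Z'|$, and thus
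\[
3|F|\le3|X|+6|Z'|\le2|F|+5|Z'|.\qedhere
\]
\end{proof}

We call $F\subseteq E(G)$ \emph{linked} if there are pairwise node-disjoint paths, one for each $e\in F$, leading from an end of $e$ to a terminal. Paths of length zero are allowed.

\begin{lemma}\label{lem:linked}
The set $E(G)$ can be partitioned into five linked sets.
\end{lemma}

\begin{proof}
Replace each edge by two opposite arcs, and add for each edge $e$ a node $s_e$ with arcs to the ends of $e$. Then $F$ is linked if and only if the nodes $s_e$ with $e\in F$ can be joined to $T$ by disjoint directed paths. So the linked sets are the independent sets of a matroid, namely a gammoid.

By Menger's theorem, the rank of a set $F$ equals $|F_0|+|Z|$ for some $F_0\subseteq F$ and $Z\subseteq V(G)$ such that $Z$ meets every path from an end of an edge in $F\setminus F_0$ to $T$. Lemma~\ref{lem:sparse} yields $|F\setminus F_0|\le5|Z|$. Thus the size of every set is at most five times its rank. By Edmonds' matroid partition theorem~\cite{Edmonds}, this is equivalent to the claim.
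\end{proof}

A linked set provides one path from each of its edges to a terminal. To put these edges into a Steiner tree, we need a second path on the other side.

\begin{lemma}\label{lem:forests}
Every linked set $F$ can be partitioned into three classes with the following property. For each class $C$ and each $C'\subseteq C$ there is a forest $\Phi$ in $G$ that is a union of paths between terminals and satisfies $E(\Phi)\cap C=C'$.
\end{lemma}

\begin{proof}
Let the path for $e\in F$ stop at its first terminal $t(e)$. Starting from these paths and the remaining terminals, we greedily grow a partition of $V(G)$ into connected sets $U_t$ ($t\in T$) with $U_t\cap T=\{t\}$. The terminals $t(e)$ are distinct, and $e$ has an end in $U_{t(e)}$. Fix a spanning tree of each $G[U_t]$.

Let $e\in F$ and $t=t(e)$. Form $G'$ by identifying all nodes outside $U_t$ to one node $\omega$, deleting loops, and adding a new edge $t\omega$. Then $G'-\omega$ is connected. For $v\in U_t$, every node of $G'-v$ is connected to $t$ or to $\omega$ because $(G,T)$ is trim. So $G'$ has no cut node, and some cycle contains both $e$ and the new edge. This cycle gives a path $R_e$ in $G$ that starts at $t$, uses $e$, and has all its nodes in $U_t$ except the last one. Its last node lies in $U_{t'(e)}$ for some terminal $t'(e)\ne t$.

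In the digraph on $T$ with arcs $(t(e),t'(e))$, every node has outdegree at most one. Its underlying graph therefore has a proper coloring with three colors. We partition $F$ according to the color of $t(e)$.

Let $C'$ be a subset of a class $C$. For each $e\in C'$, extend $R_e$ to $t'(e)$ within the spanning tree of $U_{t'(e)}$, and let $\Phi$ be the union of these paths. None of the terminals $t'(e)$ has the color of $C$. Hence $\Phi$ consists of subtrees of disjoint trees, to which the paths $R_e$ are attached by their last nodes only. So $\Phi$ is a forest containing $C'$. For $e\in C\setminus C'$ it avoids $U_{t(e)}$, and thus it does not contain $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Lemmas~\ref{lem:linked} and~\ref{lem:forests} partition $E(G)$ into $15$ classes. Fix a spanning tree $Q_0$ of $G$. Each forest $\Phi$ from Lemma~\ref{lem:forests} extends to a spanning tree by means of edges of $Q_0$. Repeatedly deleting non-terminal leaves then yields a Steiner tree. It still contains $\Phi$, since every edge of $\Phi$ lies on a path between terminals. Choosing $C'=C$ for each class proves the first statement.

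Some class $C$ contains at least $\mu(G)/15$ of the $\mu(G)$ edges outside $Q_0$. For each $C'\subseteq C\setminus E(Q_0)$, the construction yields a Steiner tree that meets $C\setminus E(Q_0)$ exactly in $C'$. These trees are distinct, which proves the second statement.
\end{proof}

\section{Adjacent facets}\label{sec:neighbors}

Our next goal is the following.

\begin{proposition}\label{prop:neighbors}
Given a Steiner graph $(G,T)$ with $m$ edges and a vertex of $B(G,T)$, one can compute all adjacent vertices in time $2^{O(m)}$.
\end{proposition}

Trying all laminar families would take time $2^{O(m\log m)}$, which is too much for our purpose. We avoid the logarithm by treating terminals and non-terminals separately. Fix $r\in T$. The first step uses the known cactus structure of minimum Steiner cuts (see Dinitz and Vainshtein~\cite{DV}).

\begin{lemma}\label{lem:terminals}
Let $c$ be a vertex of $B(G,T)$. The family $\{S\cap T: S\text{ tight},\ r\notin S\}$ has at most $2^{O(|T|)}$ laminar subfamilies.
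\end{lemma}

\begin{proof}
Choose $N>0$ such that all numbers $Nc_e$ are even integers, and take $Nc_e$ copies of each edge $e$. In a graph with even degrees, the edges at any node can be split off in pairs without changing the edge-connectivity between any two other nodes (Lov\'asz~\cite{Lovasz}). Splitting off increases no cut. Doing this at all non-terminals thus yields a $2N$-edge-connected graph on $T$ in which $S\cap T$ defines a minimum cut for every tight $S$.

By the theorem of Dinits, Karzanov, and Lomonosov~\cite{DKL}, the nodes of this graph can be mapped to a cactus, i.e., a connected graph with each edge on exactly one cycle, such that its minimum cuts are the preimages of the two-edge cuts of the cactus. An Euler tour of the cactus crosses each such cut twice. Ordering the terminals by the first visits of such a tour gives a cyclic order in which all sets $S\cap T$ are intervals. After deleting $r$, our sets are intervals of a linear order. A laminar family of intervals has fewer than $2|T|$ members. It is therefore described by a word of length at most $5|T|$ whose letters are points, opening brackets, and closing brackets.
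\end{proof}

The second step shows that the remaining information can be stored in a constant number of bits per edge.

\begin{lemma}\label{lem:code}
Given a Steiner graph $(H,T)$ with $m$ edges and a laminar family $\mathcal A$ of subsets of $T$, one can compute in time $2^{O(m)}$ a list of subspaces of $\R^{E(H)}$ with the following property. If $x\in B(H,T)$ is positive and has a family $\mathcal L$ as in Lemma~\ref{lem:laminar} with $\{S\cap T:S\in\mathcal L\}=\mathcal A$, then the span $W$ of the roots of $x$ is on the list.
\end{lemma}

\begin{proof}
We derive from $\mathcal L$ three kinds of data that, together with $\mathcal A$, determine $W$. For a node $v$, let $L(v)$ be the smallest member of $\mathcal L\cup\{V(H)\}$ containing $v$. The \emph{children} of $S\in\mathcal L$ are the maximal members of $\mathcal L$ properly contained in $S$.

\emph{Signs.} At its end $v$, an edge $vw$ gets the sign $+1$ if $w\notin L(v)$, the sign $-1$ if $L(w)\subsetneq L(v)$, and the sign $0$ if $L(w)=L(v)$. The two signs of an edge add up to zero unless $L(v)$ and $L(w)$ are disjoint. In that case both are $+1$, and we call the edge \emph{lateral}. For a node set $X$, let $\varphi(X)\in\R^{E(H)}$ assign to each edge the sum of its signs at ends in $X$. For every $S\in\mathcal L$ we have
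\begin{equation}\label{eq:signs}
\chi(\delta(S))=\varphi(S)-2\chi(\{\text{lateral edges with both ends in }S\}).
\end{equation}

\emph{Types.} A \emph{cluster} is the node set of a component of the spanning subgraph formed by the edges with signs $0$. On a cluster $X$ the map $L$ has a constant value $L(X)$, and each $S\in\mathcal L$ is the union of the clusters with $L(X)\subseteq S$. A \emph{lower neighbor} of $X$ is a node joined to $X$ by an edge with sign $-1$ at its end in $X$. A cluster with $L(X)=V(H)$ is \emph{outer}. Any other cluster is \emph{pinned} if it contains a terminal or has lower neighbors in two different children of $L(X)$, and \emph{free} otherwise.

We claim that $\varphi(X)\in W$ for every free cluster $X$. Let $S=L(X)$. By Part~(5) of Remark~\ref{rem:basics}, $X$ has a lower neighbor. Let $S'$ be the child of $S$ containing all its lower neighbors. Every edge in $\delta(X)$ either ends in $S'$ or leaves $S$, so
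\[
\chi(\delta(S\setminus X))=\chi(\delta(S))-\varphi(X),\qquad
\chi(\delta(S'\cup X))=\chi(\delta(S'))+\varphi(X).
\]
The cuts on the left are Steiner cuts whose weights add up to four. Hence both are roots, and the claim follows.

\emph{Pointers.} Each non-terminal $v$ with $L(v)\ne V(H)$ points along the first edge of a shortest path in $H[L(v)]$ to a node that is a terminal or lies in a child of $L(v)$. Such a path exists by Part~(5) of Remark~\ref{rem:basics}. Following the pointers from $v$ leads to a terminal $\alpha(v)\in L(v)$. For terminals we put $\alpha(t)=t$.

A lateral edge $vw$ has both ends in $S\in\mathcal L$ if and only if $\alpha(v),\alpha(w)\in S$, since a member of $\mathcal L$ that meets two disjoint members contains them. For a pinned cluster $X$, let $\alpha(X)$ consist of the terminals in $X$ and the terminals $\alpha(w)$ for all lower neighbors $w$. This set is non-empty and lies in $L(X)$, but in no child of $L(X)$. Hence $X\subseteq S$ holds if and only if $\alpha(X)\subseteq S$.

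For $A\in\mathcal A$ define
\[
\psi(A)=\sum_{X\text{ pinned},\ \alpha(X)\subseteq A}\varphi(X)-2\chi(\{vw\text{ lateral}:\alpha(v),\alpha(w)\in A\}).
\]
Then~\eqref{eq:signs} becomes
\[
\chi(\delta(S))=\psi(S\cap T)+\sum_{X\text{ free},\ X\subseteq S}\varphi(X).
\]
By the claim, $W$ is thus spanned by the vectors $\psi(A)$ for $A\in\mathcal A$ and $\varphi(X)$ for free $X$. These vectors can be computed from $\mathcal A$, the signs, the types, and the pointers, without knowing $\mathcal L$. There are at most $3^{2m}\cdot3^{m+1}\cdot2^{2m}$ choices of such data. We try them all, discarding those for which the vectors are not defined.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neighbors}]
Let $c$ be the given vertex, $c'$ an adjacent one, and $x=(c+c')/2$. The support $H$ of $x$ is connected and contains $T$. As $x$ lies in the relative interior of an edge of $B(H,T)$, the vector $c'-c$ spans the orthogonal complement in $\R^{E(H)}$ of the roots of $x$. Every set that is tight for $x$ is tight for $c$.

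We therefore run through all connected subgraphs $H$ containing $T$, all laminar families $\mathcal A$ from Lemma~\ref{lem:terminals} (listed by backtracking), and all subspaces from Lemma~\ref{lem:code}. Whenever the orthogonal complement is a line $\ell$, we compute the endpoints of $(c+\ell)\cap B(G,T)$ and keep those that are vertices adjacent to $c$. These last steps can be done by inspecting all constraints, of which there are $2^{O(m)}$. All numbers involved have encoding length polynomial in $m$.
\end{proof}

\section{Listing the facets}\label{sec:list}

We can now prove the first main result.

\begin{theorem}\label{thm:list}
There is a deterministic algorithm that, given any Steiner graph $(G,T)$, lists the facet defining inequalities of $\cutd(G,T)$ without repetition. For every $j$, it has printed $j$ inequalities or has stopped within time polynomial in $j$ and $|E(G)|$.
\end{theorem}

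\begin{proof}
The constraint $x_e\ge0$ defines a facet if and only if some Steiner cut avoids $e$, which is easy to test. It remains to list the vertices of $B(G,T)$.

In a first phase we list and store all Steiner trees $Q$ and print the vertices $2\chi(E(Q))$. This can be done with polynomial delay (see Kobayashi, Kurita, and Wasa~\cite{KKW}). Afterwards we know $\sigma=\sigma(G,T)$.

In a second phase we run through the unions $H$ of all $15$-tuples of Steiner trees, skipping those that violate $1\le\mu(H)\le15\log_2\sigma$. For each remaining $H$ we contract the bridges as in Lemma~\ref{lem:bridges} and apply Proposition~\ref{prop:kernel}. Let $(H',T')$ be the smallest expansion of the resulting triple $(K,T_K,M)$. It has $O(\log\sigma)$ edges.

The vertices and bounded edges of $B(H',T')$ form a connected graph. We search it by means of Proposition~\ref{prop:neighbors}, starting from a Steiner tree. Each vertex we visit is an expansion of an $M$-basic point $a$, which we read off from the minima on the paths. We generate, one at a time, the expansions of $a$ to the contracted graph $H$. We give the bridges weight two and the edges outside $H$ weight zero, and we print each resulting vector unless it has been printed before.

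By Lemmas~\ref{lem:paths} and~\ref{lem:bridges}, the vectors generated for $H$ are exactly the vertices of $B(H,T)$, so they are vertices of $B(G,T)$. By Theorem~\ref{thm:cover}, the support of every vertex of $B(G,T)$ is a Steiner tree or one of the graphs $H$ that we process. Hence the list is complete.

Consider a moment in the second phase at which $j$ vertices have been printed, so that $j\ge\sigma$. Distinct points $a$ have distinct expansions. For each $H$ we have therefore met at most $j+1$ points $a$ and visited at most $3^{|M|}(j+1)$ vertices of $B(H',T')$. At each of them we have generated at most $j+1$ expansions and spent time $2^{O(\log\sigma)}$ on its neighbors. As there are at most $\sigma^{15}$ graphs $H$ and $|M|=O(\log\sigma)$, the time used so far is polynomial in $j$ and $|E(G)|$.
\end{proof}

\section{Recognizing facet inducing graphs}\label{sec:hard}

From now on all nodes are terminals. We prove the second main result.

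\begin{theorem}\label{thm:hard}
Deciding whether $(G,V(G))$ is facet inducing is NP-complete, even for simple planar graphs $G$.
\end{theorem}

The difficulty is that a graph does not prescribe which of its cuts are roots. We gain control over the roots through a gadget whose capacity is forced to be large.

The \emph{gadget} has two \emph{poles} $u,v$ and three nodes $w_1,w_2,w_3$. It has the edges $p=uw_1$, $q=vw_2$, and $s=w_1w_2$, as well as three paths with three edges each that join $w_3$ to $v$, $w_1$, and $w_2$. Identifying the poles yields a graph $\Gamma$, a subdivision of the pyramid of~\cite{CFP}. It is an expansion of $K_4$ in which the three edges at $w_3$ are marked.

An \emph{inner cut} is the cut of a non-empty set of gadget nodes other than the poles. A positive weighting $x$ of the gadget is \emph{feasible} if all inner cuts have weight at least two, i.e., if $x\in B(\Gamma)$. The \emph{inner roots} are the inner cuts of weight two. The \emph{capacity} $\kappa(x)$ is the minimum weight of a cut separating the poles.

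A vector $d$ is \emph{neutral} for $x$ if it sums to zero on every inner root and has the same sum $\hat d$ on all minimum cuts separating the poles. For small $|\varepsilon|$, the weighting $x+\varepsilon d$ is then feasible and has capacity $\kappa(x)+\varepsilon\hat d$. We call $x$ \emph{rigid} if only the zero vector is neutral.

\begin{lemma}\label{lem:gadget}
The gadget has the following properties.
\begin{enumerate}
\item Every rigid feasible weighting has capacity $\frac12$ or capacity at least $1$.
\item For $\frac12\le\gamma<1$ there is a feasible weighting $x^\gamma$ with $\kappa(x^\gamma)=x^\gamma_p=\gamma$ whose inner roots, together with $\chi(\{p\})$, span the whole space. For $\gamma=\frac12$ the inner roots alone span it.
\end{enumerate}
\end{lemma}

\begin{proof}
A cut that separates the poles and avoids $p$ is an inner cut from which $p$ has been removed, and conversely. Under a feasible weighting $x$, such a cut has weight at least $2-x_p$.

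For the first statement, let $x$ be rigid with $\kappa(x)<1$. If $x_p<1$, then $\{p\}$ is the only minimum cut between the poles, and $\kappa(x)=x_p$. If $x_p\ge1$, then no such minimum cut contains $p$. Since $\chi(\{p\})$ is not neutral, $p$ lies in an inner root. So the minimum cuts arise from inner roots by removing $p$, and $\kappa(x)=2-x_p$. In both cases every vector that sums to zero on all inner roots is neutral. Hence $x$ is a vertex of $B(\Gamma)$, and by Lemma~\ref{lem:paths} it is an expansion of a positive $M$-basic point $a\in B(K_4)$.

It suffices to show that $a$ is half-integral. By Lemma~\ref{lem:laminar}, it is determined by equations $y_e=1$, equations $y(\delta(i))=2$ for nodes $i$, and at most one equation for a cut $\delta(\{i,j\})=\delta(\{k,l\})$. Suppose that this last equation occurs together with a node equation, say that of $i$. We replace it by the difference $y_{jk}+y_{jl}-y_{ij}=0$. If the equation of $j$ occurs as well, we replace it further by $y_{ij}=1$. Apart from the equations $y_e=1$, every variable now occurs at most twice, with coefficients $\pm1$. A nonsingular matrix of this kind, i.e., an incidence matrix of a bidirected graph, has a half-integral inverse (see~\cite[Chap.~36]{Schrijver}). So $a$ is half-integral.

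For the second statement, give $p$ and $s$ the weight $\gamma$, give $q$ the weight $1-\gamma$, and give all other edges the weight $1$. This is an expansion of a point of $B(K_4)$, so it is feasible. Its capacity is $\gamma$. Let $d$ sum to zero on all inner roots. Any two edges on one of the three paths form an inner root, so $d$ vanishes on the paths. The cuts of $w_2$ and of the set of all non-poles give $d_s=-d_q=d_p$. For $\gamma=\frac12$, the cut of $w_1$ gives $d_p+d_s=0$ in addition.
\end{proof}

Let $R$ and $\Lambda$ be two sets of edges that together form a connected graph on a node set $V_0$. We call the members of $\Lambda$ \emph{links}. The graph $G(R,\Lambda)$ arises by replacing every $f\in R$ by three gadgets whose poles are the ends of $f$. For a positive weighting $x$, let $\kappa_f$ be the sum of their three capacities. Then $x\in B(G(R,\Lambda))$ holds if and only if $x$ is feasible on every gadget and
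\begin{equation}\label{eq:base}
\kappa(\delta(S)\cap R)+x(\delta(S)\cap\Lambda)\ge2\qquad\text{for all }\varnothing\ne S\subsetneq V_0.
\end{equation}
We call $f\in R$ \emph{adjustable} if one of its gadgets has a neutral vector with $\hat d=1$.

\begin{lemma}\label{lem:three}
Let $x$ be facet weights for $G(R,\Lambda)$, and let $f\in R$. Then $\kappa_f>1$. If $f$ is not adjustable, then $\kappa_f=\frac32$ or $\kappa_f\ge2$.
\end{lemma}

\begin{proof}
Neutral vectors of the gadgets of $f$ whose values $\hat d$ add up to zero must all vanish, because otherwise $x$ could be perturbed in both directions. Hence at most one of the three gadgets is not rigid, and if there is one, then $f$ is adjustable. Both claims now follow from Part~(1) of Lemma~\ref{lem:gadget}.
\end{proof}

If $R$ is a spanning tree on $V_0$, let $\Lambda_f$ be the set of links joining the two components of $R-f$, as in the tree augmentation problem. We assume that these sets are non-empty. A \emph{positive basic solution} is a positive vector $z\in\R^\Lambda$ such that the sets $\Lambda_f$ with $z(\Lambda_f)=1$ span $\R^\Lambda$. Nothing is required of the other sums $z(\Lambda_f)$.

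\begin{lemma}\label{lem:tree}
Let $R$ be a spanning tree. If $G(R,\Lambda)$ is facet inducing, then there is a positive basic solution. Conversely, for every positive basic solution $z$ there are facet weights that equal $z/2$ on the links and have $\kappa_f\ge\frac32$ for all $f\in R$.
\end{lemma}

\begin{proof}
Let $x$ be facet weights. By Lemma~\ref{lem:three}, the only inequalities~\eqref{eq:base} that can hold with equality are $\kappa_f+x(\Lambda_f)\ge2$ for $f\in R$. Let $I$ consist of those $f$ for which equality holds and which are not adjustable. For $f\in I$ we have $\kappa_f=\frac32$ and $x(\Lambda_f)=\frac12$. Suppose that some non-zero $d\in\R^\Lambda$ has $d(\Lambda_f)=0$ for all $f\in I$. For each adjustable $f$, extend $d$ by a neutral vector that changes $\kappa_f$ at the rate $-d(\Lambda_f)$. Then $x\pm\varepsilon d\in B(G(R,\Lambda))$ for small $\varepsilon$, a contradiction. So the restriction of $2x$ to $\Lambda$ is a positive basic solution.

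Conversely, given $z$, put $z/2$ on the links. If $z(\Lambda_f)\ge1$, use $x^{1/2}$ on all three gadgets of $f$. Otherwise use $x^{1/2}$ on two of them and $x^\gamma$ with $\gamma=1-z(\Lambda_f)/2$ on the third. This weighting satisfies~\eqref{eq:base}. Whenever $z(\Lambda_f)\le1$, the set $\Lambda_f$ and the three edges $p$ of the gadgets of $f$ form a root.

Let $d$ sum to zero on all roots. By Part~(2) of Lemma~\ref{lem:gadget}, it vanishes on all gadgets that carry $x^{1/2}$. The roots with $z(\Lambda_f)=1$ then show that $d$ vanishes on $\Lambda$. The roots with $z(\Lambda_f)<1$ show that $d$ vanishes on the edge $p$ of each remaining gadget, and hence on that whole gadget. Thus the weighting is a vertex.
\end{proof}

We now encode a Boolean formula whose clauses consist of three literals, not necessarily distinct. The tree $R$ has a root $\rho$, and we call the subtrees at the children of $\rho$ \emph{units}. The \emph{equations} of a unit are the equations $z(\Lambda_f)=1$ for its tree edges, including the one to $\rho$.

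A \emph{copier} is a child $g$ of $\rho$ with two children $g',g''$ and the link $g'g''$. We call $g'$ and $g''$ its \emph{lower ports} and $g$ its \emph{upper port}. Each port will receive exactly one link that leaves the copier. The three equations of a copier say that, for some $\xi$, these links have the value $\xi$ at the lower ports and $1-2\xi$ at the upper port, while $g'g''$ has the value $1-\xi$. Let $k$ exceed the number of occurrences of any literal by at least four. We build the following units and links.
\begin{enumerate}
\item For each literal take $k$ copiers. Link copiers $i$ and $i+1$ at lower ports if $i$ is odd, and at their upper ports if $i$ is even. Every copier keeps an unused lower port, and the first one also keeps its upper port.
\item For each literal add a \emph{selector}, which is a child $h$ of $\rho$ with one child $h'$. Take an unused lower port from each of the last four copiers. Link three of them to $h'$ and the fourth to $h$.
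\item For each clause add a leaf at $\rho$. Link it to $\rho$ and, for each of its three literals, to an unused lower port of that literal.
\item For each variable add a leaf at $\rho$. Link it to $\rho$ and to the upper ports of the first copiers of its two literals.
\item Link every port that is still unused to $\rho$.
\item Replace every link between two different units by a \emph{wire}. This is a path of links with $46$ new inner nodes, each of which becomes a leaf of $R$ at $\rho$.
\end{enumerate}
The equations of a wire say that its values alternate between some $\zeta$ and $1-\zeta$, beginning and ending with $\zeta$. No two links are parallel, so $G(R,\Lambda)$ is simple.

\begin{lemma}\label{lem:sat}
There is a positive basic solution if and only if the formula is satisfiable. In that case there is one whose values on all wires are at least $\frac14$.
\end{lemma}

\begin{proof}
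Before Step~(6), each literal contributes $3k+1$ links and $3k+2$ equations. Each clause and each variable contributes one further link and one equation, and each wire adds $46$ of both. So the number of equations exceeds the number of links by the number of selectors. A positive vector cannot satisfy both equations of a selector. A positive basic solution therefore satisfies one equation of each selector and all other equations.

Hence all copiers of a literal have the same parameter $\xi$, and $3\xi=1$ or $4\xi=1$. Call the literal true if $\xi=\frac14$. Conversely, every choice of one equation per selector determines all links uniquely. The links of copiers and wires then have values of at least $\frac14$.

The link between a clause and $\rho$ has the value $1-\xi_1-\xi_2-\xi_3$, where the $\xi_i$ belong to its literals. This is positive if and only if one of them is true. The link between a variable and $\rho$ has the value $2(\xi+\xi')-1$, where $\xi$ and $\xi'$ belong to its two literals. This is positive if and only if they are not both true. The lemma follows.
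\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A basis of roots certifies that a graph is facet inducing: one solves the equations, checks positivity, and computes a minimum cut. So the problem is in NP. Lemmas~\ref{lem:tree} and~\ref{lem:sat} show that it is NP-hard. It remains to achieve planarity.

Lichtenstein~\cite[Lem.~1]{Lichtenstein} proved that satisfiability with at most three literals per clause remains NP-complete if the following graph is planar: it has a node for each literal and each clause, an edge for each occurrence, and an edge between any two complementary literals. We repeat literals to give every clause three of them.

For such a formula, the graph formed by $R$ and $\Lambda$ becomes planar when $\rho$ is deleted. To see this, draw the copiers of each literal as a row of triangles in place of its node, with the selector next to the last four. The ports leading to clauses and to the variable lie on the outside. Their order does not matter, since all but one are lower ports.

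Place a new node, called a \emph{hub}, in every face other than the triangles of the copiers. Reattach every tree edge and link at $\rho$ to the hub of a face incident with its other end. Along each wire, attach the inner nodes alternately to the hubs on its two sides. Replacing the tree edges by gadgets gives a simple graph $G$. It is planar, because a gadget with an edge between its poles is a subdivision of $K_4$. Identifying all hubs turns $G$ into $G(R,\Lambda)$. Moreover, a cut that separates two hubs separates the two hubs of some wire, since the dual of the plane graph obtained by contracting the copiers and selectors is connected.

Suppose that the formula is satisfiable, and take the facet weights for $G(R,\Lambda)$ given by Lemmas~\ref{lem:sat} and~\ref{lem:tree}. Consider an inequality~\eqref{eq:base} for $G$ whose set separates the hubs of a wire. It involves at least two tree edges or at least $43$ links of that wire, each of weight at least $\frac18$. So it is satisfied. The weights thus lie in $B(G)$, and they form a vertex because $B(G)\subseteq B(G(R,\Lambda))$.

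Conversely, let $x$ be facet weights for $G$. We show that no root separates two hubs. Then $x$ is also a vertex of $B(G(R,\Lambda))$, and the formula is satisfiable.

Otherwise, an inequality~\eqref{eq:base} that separates the hubs of some wire holds with equality. By Lemma~\ref{lem:three} it involves at most one tree edge. So it involves all but at most two of the $45$ links between inner nodes of the wire. At most ten of these $45$ links thus have weight $\frac14$ or more, and some four consecutive ones have weight less than $\frac14$. Let $v_1,v_2,v_3$ be the nodes between these four links, and let $f_i$ be the tree edge at $v_i$.

If a set separates $v_i$ from its hub, then moving $v_i$ to the other side decreases the left-hand side of~\eqref{eq:base}. Among such sets, only $\{v_i\}$ and its complement can therefore give equality. If they do, then $\frac32<\kappa_{f_i}<2$, so $f_i$ is adjustable. Every other set that gives equality keeps each $v_i$ with its hub, and so its cut contains both of the links $v_1v_2$ and $v_2v_3$ or neither. Hence we can shift a little weight between these two links in either direction, adjusting $\kappa_{f_1}$ and $\kappa_{f_3}$ where necessary. This contradicts the fact that $x$ is a vertex.
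\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph{\bf Polynomial delay.}
The polynomial in Theorem~\ref{thm:list} has a large degree, and we have not tried to optimize the constant in Theorem~\ref{thm:cover}. Can the facets be listed with polynomial delay? Theorem~\ref{thm:hard} does not exclude this. It does show that, unless $\mathrm P=\mathrm{NP}$, the facets with one prescribed support cannot be listed in output-polynomial time.

\medskip
\paragraph{\bf The subtour polytope.}
The subtour relaxation polytope of $G$ is the face of $B(G)$ on which all single nodes are tight. Our algorithm finds its vertices along with all others, but that face may have far fewer vertices than $G$ has spanning trees. Theorem~\ref{thm:list} therefore gives no output-polynomial algorithm for this face alone.

\medskip
\paragraph{\bf The number of facets.}
By Theorem~\ref{thm:cover}, the non-trivial facets of $\cutd(G,T)$ have at most $\sigma(G,T)^{15}$ different supports. We do not know whether the number of these facets is itself bounded by a polynomial in $\sigma(G,T)$, even for $T=V(G)$.

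\end{document}
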